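\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ai}{\mathbf{a}_i}
\newcommand{\Wb}{\overline{W}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GK}{GKdim}

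\begin{document}

\title{Short proofs for two invariant subalgebras of rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Feigin and Hird determined, at $t=0$, the centres of the degree zero
and Dunkl angular momentum subalgebras of a rational Cherednik algebra. They
also established homological properties of these algebras and, for the
principal block, found the PI-degree and the simple modules over the regular
locus.

We give shorter proofs of these theorems, using no double centralizer theorem.
Central elements are constructed by one division in the PBW decomposition, and
simple modules are controlled by one polynomial identity. The second argument
applies to every block. As a consequence, the Azumaya locus of the principal
block can be strictly larger than the regular locus.
\end{abstract}

\maketitle

\section{Introduction}

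The rational Cherednik algebra $H_{t,c}$ of an irreducible complex reflection
group $(W,\h)$ of rank $n$ was introduced by Etingof and Ginzburg \cite{EG}. In
their work on Calogero--Moser systems, Feigin and Hakobyan \cite{FH} singled out
two subalgebras. The \emph{degree zero subalgebra} is generated by $W$ and the
$x_jy_k$. For real $W$, the \emph{Dunkl angular momentum subalgebra} is
generated by $W$ and the $x_jy_k-x_ky_j$. Bellamy, Feigin and Hird \cite{BFH}
identified them with the rings of invariants $H_{t,c}^\Gamma$, for
$\Gamma=\T=\C^\times$ and $\Gamma=\SL_2$ respectively.

Three theorems are presented in \cite{BFH} as principal results: the description
of the centre, which motivated that paper, a theorem on homological properties,
and a theorem on simple modules. We prove all three, using no result of
\cite{BFH}. We keep the standing hypothesis of that paper:
\begin{equation}\label{eq:standing}
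\Gamma=\T\text{ and }n\ge2,\qquad\text{or}\qquad
\Gamma=\SL_2,\ W\text{ is real and }n\ge3 .
\end{equation}

\subsection*{The centre}

Write $P=\C[\h\times\h^*]$.

\begin{thm*}[\ref{thm:centre}]
Every parameter $c$ satisfies
\[
\gr Z(H_{0,c}^\Gamma)=Z(P^\Gamma\rtimes W),\qquad
Z(H_{0,c}^\Gamma)=Z(H_{0,c})^\Gamma\otimes\C Z(W).
\]
\end{thm*}

This is \cite[Theorem~7.6 and Corollary~7.7]{BFH}. A comparison of symbols,
which we take over from that paper, bounds the centre from above. The
difficulty is to produce enough central elements. For this, \cite{BFH} quotes
the equality $\gr Z(H_{0,c})=P^W$ from \cite[Theorem~3.3]{EG}. The proofs of
that equality known to us \cite{EG,Bel,BR} pass through the double centralizer
theorem $H\cong\End_{eHe}(He)$, where $H=H_{0,c}$ and $e$ is the symmetrizing
idempotent. That theorem in turn requires an extension argument across a subset
of codimension two.

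We construct the central elements directly. The ideal $HeH$ contains a non-zero
$p=\sum u_jev_j$ in $\C[\h]$. For $m\in eHe$, the element $\sum u_jmv_j$ turns
out to be divisible by $p$, and the quotient is central. The verification
(Proposition~\ref{prop:lift}) is a few lines of algebra. The only facts about
$H$ that it uses are the PBW theorem and the Dunkl embedding.

\subsection*{Homological properties}

Let $\mathbf{a}_0,\dots,\mathbf{a}_{\ell-1}$ be the primitive idempotents of
$\C Z(W)$, with $\mathbf{a}_0$ belonging to the trivial character. They are
central in $H_{t,c}^\Gamma$, and we call the factors
$\ai H_{t,c}^\Gamma=\ai H_{t,c}^\Gamma\ai$ its \emph{blocks}.

\begin{thm*}[\ref{thm:AG}]
For all $t$ and $c$, the algebra $H_{t,c}^\Gamma$ and each of its blocks is
Auslander--Gorenstein and (GK) Cohen--Macaulay, of Gelfand--Kirillov dimension
$2n-\dim\Gamma$.
\end{thm*}

This is \cite[Theorem~6.13]{BFH}. As there, and as in the work of Brown and
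Changtong \cite{BC}, we lift the properties from $P^\Gamma\rtimes W$. The saving
here is modest: we do without the analysis of orbits and stabilizers, Knop's
Gorenstein criterion and Yi's theorem on skew group rings.

\subsection*{Simple modules}

Put $\Wb=W/Z(W)$ and $Y_c=\Spec Z(H_{0,c})^\Gamma$.

\begin{thm*}[\ref{thm:simple}]
Let $c$ be arbitrary and let $A=\ai H_{0,c}^\Gamma$ be any block.
\begin{enumerate}
\item[(i)] Both $H_{0,c}^\Gamma$ and $A$ are PI algebras, and $A$ is prime of
PI-degree $|\Wb|$.
\item[(ii)] A simple $A$-module supported at a regular point of $Y_c$ is
isomorphic to $\ai\C W$ as a $W$-module.
\item[(iii)] The algebra $A$ is Azumaya at every regular point of $Y_c$.
\end{enumerate}
\end{thm*}

Since $\mathbf{a}_0\C W=\C\Wb$, the case $i=0$ is \cite[Theorem~7.18]{BFH}. The
proof there, modelled on \cite[Theorem~1.7]{EG}, uses the Gorenstein property of
$P^{\Gamma\times W}$, a moment map computation, a double centralizer theorem and
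a Satake isomorphism for $A$, the constancy of PI-degree in families, and a
separate study of generic simple modules. None of these is needed below. Simple
modules of dimension less than $|\Wb|$ are detected by a multilinear identity,
and multilinear expressions pass to symbols. Hence such modules occur only in
codimension at least two, and a determinant then excludes them from the regular
locus.

The determinant step is the classical purity argument for Azumaya algebras; see
Auslander--Goldman \cite{AG}, Le Bruyn \cite{LB}, Brown--Goodearl
\cite[\S3]{BG} and Brown--MacLeod \cite[\S3]{BM}. The use of matrix identities
to detect small modules is familiar from the Artin--Procesi theorem
\cite[\S13.7]{MR}. The plan of bounding the non-Azumaya locus by means of the
associated graded algebra appears in work of Tikaradze \cite{Tik}, who carries
it out in positive characteristic by Poisson geometry.

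It is left open in \cite[Remark~7.19]{BFH} whether the Azumaya locus of
$\mathbf{a}_0H_{0,c}^\Gamma$ equals the regular locus. By comparing two blocks
in type $B_2$, we show in Proposition~\ref{prop:B2} that it need not.

\subsection*{Outline}

Section~\ref{sec:filt} collects standard facts on filtrations. In
Section~\ref{sec:RCA} we construct the centre of $H_{0,c}$.
Section~\ref{sec:inv} treats the invariant subalgebras for arbitrary parameters,
and Section~\ref{sec:zero} treats their centres and simple modules at $t=0$.

\subsection*{Conventions}

The ground field is $\C$. The centre of an algebra or group is denoted by
$Z(-)$.

\section{Filtered algebras and modules}\label{sec:filt}

All filtrations $(\F_k)$ are ascending and exhaustive, with $\F_{-1}=0$ and
$\dim\F_k<\infty$. Subspaces and quotients carry the induced filtrations, and
$\sigma(a)$ denotes the symbol of $a$. We use three elementary facts freely.
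First, a filtered map is surjective, or bijective, if its associated graded map
is; in particular, homogeneous generators and bases lift. Secondly, $\gr$
commutes with filtration-preserving projections, such as multiplication by an
idempotent in $\F_0$ or the projection onto the invariants of a reductive group.
Thirdly, the symbol of a central element is central.

The next lemma is also standard; compare \cite[Lemmas~2.2 and~2.3]{Tik}.

\begin{lem}\label{lem:filt}
Let $R$ be a commutative filtered algebra such that $\gr R$ is a finitely
generated domain of dimension $d$. Let $M$ be a filtered $R$-module with $\gr M$
finitely generated. Then $R$ is a finitely generated domain of dimension $d$,
the module $M$ is finitely generated, and:
\begin{enumerate}
\item[(i)] $\dim\Supp M=\dim\Supp\gr M$ and $\rank_RM=\rank_{\gr R}\gr M$;
\item[(ii)] if $\gr M$ is maximal Cohen--Macaulay, then $M$ is locally free on
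the regular locus of $\Spec R$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite generation and the absence of zero divisors lift from $\gr$. The function
$k\mapsto\dim\F_kM$ is the same for $M$ and $\gr M$. Its degree of growth is the
dimension of the support \cite[Chapter~8]{MR}. The rank is
$\lim_k\dim\F_kM/\dim\F_kR$, as one sees from a free submodule with torsion
quotient. This gives (i), and $\dim R=d$.

For (ii), lift a homogeneous system of parameters of $\gr R$ to
$\theta_1,\dots,\theta_d\in R$. Since $\gr M$ is free over the polynomial ring
in the $\sigma(\theta_j)$, the module $M$ is free over the polynomial ring in
the $\theta_j$. A maximal ideal $\m$ of $R$ therefore contains an $M$-regular
sequence $\theta_1-\lambda_1,\dots,\theta_d-\lambda_d$, with $\lambda_j\in\C$.
If $R_\m$ is regular, then $M_\m$ is free by the Auslander--Buchsbaum formula.
\end{proof}

\section{The rational Cherednik algebra and its centre}\label{sec:RCA}

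\subsection{Definitions}

Let $\mathcal S$ be the set of reflections in $W$. For $s\in\mathcal S$, let
$\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ span the images of $s-1$, and write
$s(\alpha_s)=\lambda_s\alpha_s$. Fix $t\in\C$ and a conjugation invariant
function $c$ on $\mathcal S$. Then $H_{t,c}$ is the quotient of
$T(\h\oplus\h^*)\rtimes W$ by the relations
\begin{equation}\label{eq:rel}
[x,x']=[y,y']=0,\qquad
[y,x]=t\,x(y)-\sum_{s\in\mathcal S}\frac{2c_s}{\alpha_s(\alpha_s^\vee)}\,
x(\alpha_s^\vee)\,\alpha_s(y)\,s,
\end{equation}
for $x,x'\in\h^*$ and $y,y'\in\h$. We filter it by placing $W$ in degree $0$ and
$\h\oplus\h^*$ in degree $1$.

We need two foundational facts; see \cite[Theorem~1.3 and Proposition~4.5]{EG},
and \cite{Bel,BR} for accounts covering all complex reflection groups. The
\emph{PBW theorem} states that $\gr H_{t,c}=P\rtimes W$, so that multiplication
is a bijection
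\begin{equation}\label{eq:PBW}
\C[\h]\otimes\C W\otimes\C[\h^*]\longrightarrow H_{t,c}.
\end{equation}
The \emph{Dunkl embedding} is the injective homomorphism
\[
H_{0,c}\longrightarrow\C[\h_{\reg}\times\h^*]\rtimes W,\qquad
x\mapsto x,\quad w\mapsto w,\quad
y\mapsto y+\sum_{s\in\mathcal S}\frac{2c_s}{1-\lambda_s}
\frac{\alpha_s(y)}{\alpha_s}\,s,
\]
where $\h_{\reg}$ is the complement of the reflecting hyperplanes. With
$e=|W|^{-1}\sum_{w\in W}w$, it maps $eH_{0,c}e$ into
$\C[\h_{\reg}\times\h^*]^We$. Hence $eH_{0,c}e$ is commutative.

\subsection{Central elements}

\begin{lem}\label{lem:skew}
Let $W$ act on a commutative domain $C$ with kernel $K\subset Z(W)$. Then
$Z(C\rtimes W)=C^W\otimes\C K$.
\end{lem}

\begin{proof}
The element $\sum f_ww$ commutes with $b\in C$ exactly when $f_w(w(b)-b)=0$ for
all $w$. So it centralizes $C$ exactly when $f_w=0$ for $w\notin K$. In that
case it commutes with $W$ exactly when each $f_w$ is invariant.
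\end{proof}

The following statement is due to Etingof and Ginzburg
\cite[Theorems~3.1 and~3.3]{EG}. In our proof, two explicit elements $p$ and $q$
take the place of their codimension two argument.

\begin{prop}\label{prop:lift}
Let $H=H_{0,c}$. Every $m\in eHe$ has the form $ze$ with $z\in Z(H)$, and
$\gr Z(H)=P^W$.
\end{prop}

\begin{proof}
Choose $x\in\h^*$ with trivial stabilizer. For $g\in W$, the map
$h\mapsto hx-g(x)h$ preserves $HeH$, and it sends $fw$ to $(w(x)-g(x))fw$ for
$f\in\C[\h]$. Applying these maps, for all $g\ne1$, to $\sum_ww$ leaves only
$p=\prod_{g\neq1}(x-g(x))$. Thus $HeH$ contains a non-zero $p\in\C[\h]$, and
likewise a non-zero $q\in\C[\h^*]$. Write
\[
p=\sum_ju_jev_j,\quad q=\sum_ku_k'ev_k',\qquad\text{and put}\qquad
a=\sum_ju_jmv_j,\quad b=\sum_ku_k'mv_k'.
\]
Since $m=eme$ commutes with $eHe$, we have $ae=pm$ and, for every $h\in H$,
\begin{equation}\label{eq:key}
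ahq=\sum_{j,k}u_j\,m\,(ev_jhu_k'e)\,v_k'
   =\sum_{j,k}u_j\,(ev_jhu_k'e)\,m\,v_k'=phb .
\end{equation}
In \eqref{eq:PBW}, left multiplication by $p$ acts on the first tensor factor
and right multiplication by $q$ on the last. So both are injective on $H$, and
the latter is injective on $H/pH$. The case $h=1$ of \eqref{eq:key} reads
$aq=pb$. It follows that $a=pz$ for some $z\in H$, and then $b=zq$. Now
\eqref{eq:key} reads $p(zh-hz)q=0$, so $z$ is central. Finally, $pze=ae=pm$
gives $ze=m$.

By Lemma~\ref{lem:skew}, $\gr Z(H)\subset Z(P\rtimes W)=P^W$. In particular, a
non-zero central $z$ has $\sigma(z)e\ne0$, and so $\sigma(ze)=\sigma(z)e$. Given
a homogeneous $0\ne f\in P^W$, choose $m\in eHe$ with symbol $fe$. The central
element $z$ with $ze=m$ then has symbol $f$.
\end{proof}

\section{The invariant subalgebras}\label{sec:inv}

\subsection{Setup}

The torus $\T$ acts on $H_{t,c}$, fixing $W$, with weight $1$ on $\h^*$ and
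weight $-1$ on $\h$. If $W$ is real, then $\h\oplus\h^*=\h\otimes\C^2$ and this
action extends to $\SL_2$, acting on the factor $\C^2$ and fixing $W$
\cite[Corollary~5.3]{EG}. Assume \eqref{eq:standing}, and put
\[
B=P^\Gamma,\qquad X=\Spec B,\qquad d=2n-\dim\Gamma,\qquad N=|\Wb|.
\]
By Schur's lemma, $Z(W)$ consists of the scalars in $W$, so conjugation by an
element of $Z(W)$ agrees with the action of an element of $\T$. Hence $Z(W)$ is
central in $H_{t,c}^\Gamma$ and acts trivially on $B$. Since $\Gamma$ is
reductive,
\begin{equation}\label{eq:gr}
\gr H_{t,c}^\Gamma=B\rtimes W,\qquad
\gr(\varepsilon H_{t,c}^\Gamma)=\varepsilon\C W\otimes B
\end{equation}
for each idempotent $\varepsilon\in\C W$, the second equality being one of right
$B$-modules. Note that $\dim\ai\C W=N$.

Let $(x_j)$ and $(y_j)$ be dual bases of $\h^*$ and $\h$, orthonormal if
$\Gamma=\SL_2$. By the first fundamental theorem of invariant theory, $B$ is
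generated by the $x_jy_k$ if $\Gamma=\T$, and by the $x_jy_k-x_ky_j$ if
$\Gamma=\SL_2$. The same expressions are $\Gamma$-invariant in $H_{t,c}$: the
second differs from the invariant tensor $x_jy_k-y_jx_k$ by
$[y_j,x_k]\in\C W$. By \eqref{eq:gr}, they generate $H_{t,c}^\Gamma$ together
with $W$. So $H_{t,c}^\Gamma$ is indeed the degree zero subalgebra or the Dunkl
angular momentum subalgebra.

\subsection{The quotient variety}

The generators of $B$ identify $X$ with the cone of tensors
$v\otimes\lambda\in\h\otimes\h^*$ if $\Gamma=\T$, and with the cone of bivectors
$u\wedge v\in\wedge^2\h$ if $\Gamma=\SL_2$. In both cases $\dim X=d$.

\begin{lem}\label{lem:fixed}
If $w\in W\setminus Z(W)$, then $\dim X^w\le d-2$. In particular, the kernel of
the action of $W$ on $B$ is $Z(W)$.
\end{lem}

\begin{proof}
The eigenspaces $\h_\zeta$ of $w$ have dimensions $n_\zeta\le n-1$. If
$v\otimes\lambda\ne0$ is fixed, then $v\in\h_\zeta$ and
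$\lambda\in(\h_\zeta)^*$ for some $\zeta$. Such tensors form a set of dimension
$2n_\zeta-1\le2n-3$, which settles the case $\Gamma=\T$.

Let $\Gamma=\SL_2$. If $u\wedge v\neq0$ is fixed, then $w$ preserves the plane
spanned by $u,v$ and has determinant $1$ on it. So we may take $u\in\h_\zeta$
and $v\in\h_{\zeta^{-1}}$. For $\zeta=\pm1$, such bivectors form a set of
dimension $2n_\zeta-3\le2n-5$. For $\zeta\ne\pm1$, we have
$n_\zeta=n_{\zeta^{-1}}\le\lfloor n/2\rfloor\le n-2$, because $W$ is real and
$n\ge3$. The dimension is then $2n_\zeta-1\le2n-5$.
\end{proof}

\begin{lem}\label{lem:Gor}
The ring $B$ is Cohen--Macaulay, and indeed Gorenstein.
\end{lem}

\begin{proof}
This is classical. The invariants of a reductive group acting linearly on a
polynomial ring are Cohen--Macaulay \cite{HR}. The group $\SL_2$ is connected
and has no non-trivial characters, so the prime factors of an invariant are
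invariant and $P^{\SL_2}$ is factorial. A factorial Cohen--Macaulay affine
domain is Gorenstein, by Murthy's theorem \cite[\S3.3]{BH}. The ring $P^{\T}$ is
a normal affine semigroup ring, so its canonical module is the ideal spanned by
the monomials in the relative interior of its cone \cite[Theorem~6.3.5]{BH}.
These are the invariant monomials with all exponents positive, so the ideal is
generated by the single element $x_1\cdots x_ny_1\cdots y_n$.
\end{proof}

\subsection{Homological properties}

For a finitely generated module $M$ over a noetherian algebra $\Lambda$, let
$j(M)$ be the least $k$ with $\Ext^k_\Lambda(M,\Lambda)\ne0$. One calls
$\Lambda$ \emph{Auslander--Gorenstein} if it has finite injective dimension on
both sides and $j(M')\ge k$ for every submodule
$M'\subset\Ext^k_\Lambda(M,\Lambda)$, for all $k$ and all such left or right
modules $M$. It is \emph{(GK) Cohen--Macaulay} if $j(M)+\GK M=\GK\Lambda$
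whenever $M\ne0$. A commutative Gorenstein affine domain has both properties
\cite{Bass,BH}.

We use the standard lifting theorem. If $\Lambda$ is filtered and $\gr\Lambda$
is a finitely generated noetherian Auslander--Gorenstein algebra, then $\Lambda$
is Auslander--Gorenstein, and $j(M)=j(\gr M)$ and $\GK M=\GK\gr M$ whenever
$\gr M$ is finitely generated. See \cite{Bj}, \cite[\S3]{Lev} and
\cite[Proposition~8.6.5]{MR}.

\begin{thm}\label{thm:AG}
For all $t$ and $c$, the algebra $H_{t,c}^\Gamma$ and each of its blocks is
Auslander--Gorenstein and (GK) Cohen--Macaulay, of Gelfand--Kirillov dimension
$d$.
\end{thm}

\begin{proof}
Let $D=B\rtimes W$ and let $M$ be a left $D$-module. Taking the coefficient of
$1\in W$ gives a natural $B$-linear isomorphism $\Hom_D(M,D)\to\Hom_B(M,B)$. Its
inverse sends $\psi$ to $m\mapsto\sum_ww\,\psi(w^{-1}m)$. As $D$ is free over
$B$, we obtain isomorphisms of $B$-modules
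\[
\Ext^k_D(M,D)\cong\Ext^k_B(M,B),
\]
and similarly for right modules. So $D$ has finite injective dimension, and $j$
may be computed over $B$. The same holds for $\GK$, since $D$ is finite over
$B$. By Lemma~\ref{lem:Gor}, $D$ has all the asserted properties, and they lift
to $H_{t,c}^\Gamma$.

A block is a direct factor of $H_{t,c}^\Gamma$, so its modules have the same
$\Ext$ groups and the same GK-dimension over either ring. By \eqref{eq:gr}, the
block itself has GK-dimension $d$.
\end{proof}

\section{The invariant subalgebras at $t=0$}\label{sec:zero}

Fix $c$ and write $H=H_{0,c}$, $R=Z(H)^\Gamma$ and $Y=Y_c=\Spec R$. Taking
invariants in Proposition~\ref{prop:lift} gives $\gr R=B^W$. Thus $Y$ is an
irreducible variety of dimension $d$.

\subsection{The centre}

\begin{thm}\label{thm:centre}
We have $\gr Z(H^\Gamma)=Z(B\rtimes W)$, and multiplication is an isomorphism
$R\otimes\C Z(W)\to Z(H^\Gamma)$.
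\end{thm}

\begin{proof}
Both $R$ and $Z(W)$ are central in $H^\Gamma$. Passing to associated graded
spaces, multiplication gives maps
\[
B^W\otimes\C Z(W)\longrightarrow\gr Z(H^\Gamma)\hookrightarrow Z(B\rtimes W).
\]
The composite is bijective by Lemmas~\ref{lem:skew} and~\ref{lem:fixed}. Hence
both maps are bijective, and both claims follow.
\end{proof}

In particular, $r\mapsto\ai r$ identifies $R$ with the centre of the block
$\ai H^\Gamma$.

\begin{remark}
The first equality also holds in the ranks excluded by \eqref{eq:standing}. For
$\Gamma=\T$ and $n=1$ we have $W=Z(W)$, and the same proof applies. For
$\Gamma=\SL_2$ and $n\le2$, the algebra $H^\Gamma$ is $\C W$ or
$\C[x_1y_2-x_2y_1]\rtimes W$, and its filtration comes from a grading.
\end{remark}

\subsection{Simple modules}

Fix a block $A=\ai H^\Gamma$ and put $D=\gr A=\ai(B\rtimes W)$. Since
$B\rtimes W$ is finite over $B^W$, both $H^\Gamma$ and $A$ are finite over $R$.
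So a simple $A$-module is finite-dimensional, and is supported at one closed
point of $Y$.

\begin{lem}\label{lem:small}
The simple $A$-modules of dimension less than $N$ are all supported on a closed
subset $\Sigma\subset Y$ of dimension at most $d-2$.
\end{lem}

\begin{proof}
We have $N\ge2$, because $W$ is irreducible and $n\ge2$. Let
\[
f(u_1,\dots,u_{2N-2})=\sum_{\pi\in\mathfrak S_{2N-2}}
\operatorname{sgn}(\pi)\,u_{\pi(1)}\cdots u_{\pi(2N-2)} .
\]
By the Amitsur--Levitzki theorem \cite{AL}, $f$ vanishes identically on
$\Mat_r(\C)$ if and only if $r<N$. For an algebra $E$, let $I(E)$ be the ideal
generated by the values of $f$. By Burnside's theorem, a finite-dimensional
simple $E$-module is killed by $I(E)$ if and only if its dimension is less than
$N$. We take $\Sigma=\Supp A/I(A)$.

Since $f$ is multilinear, $I(D)$ is spanned by elements
$uf(u_1,\dots,u_{2N-2})u'$ with all entries homogeneous. Such an element, if
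non-zero, is the symbol of the same expression in lifts of the entries. Thus
$\gr(A/I(A))$ is a quotient of $D/I(D)$. By Lemma~\ref{lem:filt}(i), it suffices
to bound the support of $D/I(D)$ in $\Spec B^W=X/W$.

The fibre of $D/I(D)$ at a closed point of its support is a non-zero
finite-dimensional algebra. It has a simple module $L$, and $\dim L<N$. Choose a
common eigenvector $v\in L$ of $B$. Its eigenvalue is a point $\xi\in X$ over
the given point, and $wv$ is an eigenvector with eigenvalue $w(\xi)$. Hence
$|W\xi|\le\dim L<N$, so $\xi\in X^w$ for some $w\notin Z(W)$.
Lemma~\ref{lem:fixed} gives the bound.
\end{proof}

Recall that $A$ is \emph{Azumaya} at $\m\in Y$ if $A_\m$ is free over $R_\m$ and
the map
\[
\mu\colon A\otimes_RA^{\mathrm{op}}\longrightarrow\End_R(A),\qquad
\mu(a\otimes b)(h)=ahb,
\]
is bijective after localization at $\m$. For a non-zero finite-dimensional
$\C$-algebra, the corresponding map is bijective exactly when the algebra is a
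matrix algebra.

\begin{thm}\label{thm:simple}
Let $A=\ai H^\Gamma$ be any block.
\begin{enumerate}
\item[(i)] Both $H^\Gamma$ and $A$ are PI algebras, and $A$ is prime of
PI-degree $N$.
\item[(ii)] A simple $A$-module $L$ supported at a regular point of $Y$ is
isomorphic to $\ai\C W$ as a $W$-module.
\item[(iii)] The algebra $A$ is Azumaya at every regular point of $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $D$ is free over the Cohen--Macaulay ring $B$, so it is maximal
Cohen--Macaulay over $B^W$. By Lemma~\ref{lem:filt}(ii), $A$ is locally free on
$Y_{\reg}$. So is its direct summand $\varepsilon A$, for any idempotent
$\varepsilon\in\ai\C W$. As $\Wb$ acts faithfully on $B$, the rank of $B$ over
$B^W$ is $N$. Hence \eqref{eq:gr} and Lemma~\ref{lem:filt}(i) give
\begin{equation}\label{eq:rank}
\dim\varepsilon(A/\m A)=\rank_R\varepsilon A=N\dim\varepsilon\C W
\end{equation}
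for every closed point $\m\in Y_{\reg}$. In particular, $\dim A/\m A=N^2$.

Part (iii). If $\m\in Y_{\reg}\setminus\Sigma$, then $A/\m A$ has a simple
module of dimension at least $N$, and therefore $A/\m A\cong\Mat_N(\C)$. Over
$Y_{\reg}$, the map $\mu$ is thus a morphism of vector bundles of rank $N^4$
whose determinant vanishes only within $\Sigma$. By Krull's principal ideal
theorem, this zero locus is empty or has dimension at least $d-1$. By
Lemma~\ref{lem:small}, it is empty. So $A$ is Azumaya on $Y_{\reg}$, with fibres
$\Mat_N(\C)$.

Part (ii). If $L$ is supported at $\m\in Y_{\reg}$, then
$A/\m A\cong L^{\oplus N}$ as a left module. By \eqref{eq:rank},
$\dim\varepsilon L=\dim\varepsilon\C W$. Letting $\varepsilon$ run over the
primitive central idempotents of $\ai\C W$ gives $L\cong\ai\C W$.

Part (i). Both algebras are finite over $R$, so they are PI. Since $D$ is
torsion-free over $B^W$, the algebra $A$ is torsion-free over $R$ and embeds in
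its central localization $A\otimes_R\Frac R$. By (iii), this localization is
central simple of dimension $N^2$. Hence $A$ is prime of PI-degree $N$.
\end{proof}

\subsection{A singular Azumaya point}

The three theorems are now proved. We end by showing that the converse of
Theorem~\ref{thm:simple}(iii) fails.

\begin{prop}\label{prop:B2}
Let $W$ be of type $B_2$ and $\Gamma=\T$. Suppose that the values of $c$ on the
two classes of reflections satisfy $c_1\ne\pm c_2$. Then $\mathbf{a}_0H^{\T}$ is
Azumaya at some singular point of $Y$.
\end{prop}

\begin{proof}
Here $Z(W)=\{\pm1\}$ and $N=4$. Let $\tau$ be the two-dimensional irreducible
$W$-module, let $\h$ act on it by zero, and induce from $\C[\h^*]\rtimes W$ to
obtain the $H$-module $\Delta=\C[\h]\otimes\tau$. Each graded piece $\Delta_k$
is an $H^{\T}$-module. By Schur's lemma, a maximal ideal $\m$ of $R$ kills
$\Delta_0=\tau$. As $R$ is central in $H$, it kills all of $\Delta$. Since
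$\Delta_0$ is a simple $\mathbf{a}_1H^{\T}$-module of dimension $2\ne N$,
Theorem~\ref{thm:simple}(ii) shows that $\m$ is singular.

The $\mathbf{a}_0H^{\T}$-module $\Delta_1=\h^*\otimes\tau$ is the sum of the
four linear characters of $W$. The element $\kappa=\sum_sc_ss$, which is central
in $\C W$, acts on these by the non-zero scalars $\pm2c_1\pm2c_2$. It acts on
$\tau$ by zero, because reflections have trace zero there. Normalize
$\alpha_s(\alpha_s^\vee)=2$. For $x\in\h^*$ and $v\in\tau$, relation
\eqref{eq:rel} gives
\[
\sum_jx_jy_j(x\otimes v)=-\sum_sc_s\,x(\alpha_s^\vee)\,\alpha_s\otimes sv
=\sum_sc_s(s(x)-x)\otimes sv=\kappa(x\otimes v).
\]
So each non-zero $u\in\Delta_1$ has $y_ju\neq0$ for some $j$. The vectors
$wy_ju$ then span $\Delta_0$, and the vectors $x_kwy_ju$ span $\Delta_1$. Thus
$\Delta_1$ is simple of dimension $4$. A prime affine algebra that is finite
over its centre is Azumaya at the support of any simple module whose dimension
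equals the PI-degree \cite[Proposition~3.1]{BG}. Hence $\mathbf{a}_0H^{\T}$ is
Azumaya at $\m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S.~A.~Amitsur and J.~Levitzki, \emph{Minimal identities for
algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem{AG} M.~Auslander and O.~Goldman, \emph{The Brauer group of a
commutative ring}, Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem{Bass} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z.
\textbf{82} (1963), 8--28.

\bibitem{Bel} G.~Bellamy, \emph{Symplectic reflection algebras}, lecture notes,
arXiv:1210.1239.

\bibitem{BFH} G.~Bellamy, M.~Feigin and N.~Hird, \emph{Two invariant subalgebras
of rational Cherednik algebras}, arXiv:2312.13957.

\bibitem{Bj} J.-E.~Bj\"ork, \emph{The Auslander condition on Noetherian rings},
Lecture Notes in Math. \textbf{1404}, Springer, 1989, 137--173.

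\bibitem{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cherednik algebras and
Calogero--Moser cells}, arXiv:1708.09764.

\bibitem{BC} K.~A.~Brown and K.~Changtong, \emph{Symplectic reflection algebras
in positive characteristic}, Proc. Edinb. Math. Soc. \textbf{53} (2010), 61--81.

\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Homological aspects of
Noetherian PI Hopf algebras and irreducible modules of maximal dimension},
J. Algebra \textbf{198} (1997), 240--265.

\bibitem{BM} K.~A.~Brown and M.~J.~MacLeod, \emph{The Cohen Macaulay property
for noncommutative rings}, arXiv:1607.00921.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge
University Press, 1993.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
\textbf{147} (2002), 243--348.

\bibitem{FH} M.~Feigin and T.~Hakobyan, \emph{On Dunkl angular momenta algebra},
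arXiv:1409.2480.

\bibitem{HR} M.~Hochster and J.~L.~Roberts, \emph{Rings of invariants of
reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math.
\textbf{13} (1974), 115--175.

\bibitem{LB} L.~Le Bruyn, \emph{Central singularities of quantum spaces},
J. Algebra \textbf{177} (1995), 142--153.

\bibitem{Lev} T.~Levasseur, \emph{Some properties of non-commutative regular
graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian
rings}, Graduate Studies in Mathematics \textbf{30}, Amer. Math. Soc., 2001.

\bibitem{Tik} A.~Tikaradze, \emph{On the Azumaya locus of almost commutative
algebras}, arXiv:0912.0307.

\end{thebibliography}

\end{document}
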